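\documentclass[letterpaper,11pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\tod}{\stackrel{\mathrm{(d)}}{\longrightarrow}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title{Disordered Monomer-Dimer model on Arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

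\begin{abstract}
We study the monomer-dimer model with i.i.d.\ edge weights and i.i.d.\ vertex weights on a finite simple graph, with no restriction on the degrees. Suppose that the weights and their exponentials have finite variance. We show that the variance of the free energy is comparable, uniformly over all graphs, to the expected overlap of two independent uniform matchings. The free energy satisfies a central limit theorem whenever every edge and vertex contributes a vanishing fraction of this overlap. For bounded weights this condition is also necessary, and we prove a Berry--Esseen bound of the optimal order. Finally, we show that the order of the exponential moment in the hypothesis cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph, and call the elements of $V\cup E$ \emph{sites}. A monomer-dimer configuration is a set $\fm$ of sites that covers every vertex exactly once. Its edges, the dimers, form a matching, and its vertices, the monomers, are those missed by the matching. Given real weights $\omega_e$ on the edges and $\nu_v$ on the vertices, the Hamiltonian, partition function and Gibbs measure are
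\[
\mathcal H(\fm)=\sum_{v\in\fm\cap V}\nu_v+\sum_{e\in\fm\cap E}\omega_e,\qquad
Z_G=\sum_{\fm}e^{\mathcal H(\fm)},\qquad \mu_G(\fm)=Z_G^{-1}e^{\mathcal H(\fm)}.
\]
We are interested in the free energy $F=\log Z_G$ when the weights are random.

Much of the theory without disorder holds on all graphs. Heilmann and Lieb~\cite{HL} located the zeroes of $Z_G$ for every $G$. Kahn and Kim~\cite{KK} found the monomer probabilities on all regular graphs of large degree, and Kahn~\cite{KAHN} characterized the graph sequences for which the size of a uniform matching is asymptotically normal.

The results with disorder are more restrictive. Dey and Krishnan~\cite{DK} proved that on cylinder graphs $F$ has variance of linear order, and satisfies a central limit theorem when the weights have $2+\eps$ moments. Lam and Sen~\cite{LS} extended this to graphs of bounded degree, assuming either four moments, or $2+\eps$ moments and subexponential volume growth. Their rate of convergence is at best $|V|^{-1/4}$. Their proof rests on exponential decay of correlations, with constants depending on the maximal degree. For central limit theorems at zero temperature on tori and on random graphs of bounded degree, see~\cite{KR,JLS}.

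On dense graphs the fluctuations look different. Janson~\cite{JAN} found log-normal limits for the number of perfect matchings of a dense random graph. Dey and Terlov~\cite{DT} proved that the free energy of randomly weighted perfect matchings of $K_{n,n}$ has Gaussian fluctuations of constant order. For the monomer-dimer model on the complete graph with random vertex weights, the limiting free energy was computed in~\cite{ACM}. These arguments make use of the symmetry of the graph.

In this work we remove all assumptions on the graph. We determine the order of $\var F$ on every finite simple graph, and prove a central limit theorem under a condition of Lindeberg--Feller type. For bounded weights, this gives a complete description of the graph sequences on which $F$ is asymptotically normal, together with the optimal rate.

\subsection{Model}

The weights $\{\omega_e\}$ are i.i.d.\ copies of $\omega$, the weights $\{\nu_v\}$ are i.i.d.\ copies of $\nu$, and the two families are independent. Throughout, $\E(\omega^2+\nu^2)<\infty$. We write $\cS$ for the set of sites whose weight is not almost surely constant. Thus $\cS$ is one of $E$, $V$ and $V\cup E$, and we assume that it is non-empty.

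\begin{definition}
Let $q_i$ be the probability that the site $i$ belongs to a uniformly chosen configuration on $G$. We define
\[
s=s(G):=\Bigl(\sum_{i\in\cS}q_i^2\Bigr)^{1/2}\qquad\text{and}\qquad \delta=\delta(G):=\max_{i\in\cS}q_i .
\]
\end{definition}

These quantities do not involve the values of the weights. The number $s^2$ is the expected number of sites of $\cS$ shared by two independent uniform configurations. Our moment hypothesis is
\begin{align}\label{eq:M}
\E\bigl(e^{2\omega}+e^{2\nu}\bigr)<\infty .
\end{align}

\subsection{Main results}

All constants in this subsection depend only on the laws of $\omega$ and $\nu$.

\subsubsection{Limit theorems for the free energy}

\begin{thm}[Variance of the free energy]\label{thm:var}
Assume~\eqref{eq:M}. There are constants $0<c<C<\infty$ such that, for every finite simple graph,
\[
c\,s^2\le \var F\le C\,s^2 .
\]
\end{thm}

\begin{thm}[Central Limit Theorem]\label{thm:clt}
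Assume~\eqref{eq:M}, and let $F_n$ be the free energy on an arbitrary sequence of finite simple graphs $G_n$. If $\delta(G_n)/s(G_n)\to0$, then
\[
\frac{F_n-\E F_n}{\sqrt{\var F_n}}\tod \mathrm N(0,1)\quad\text{as }n\to\infty .
\]
If the weights are bounded, this convergence holds only if $\delta(G_n)/s(G_n)\to0$.
\end{thm}

Since $\delta\le1$, the central limit theorem holds as soon as $\var F_n\to\infty$. The theorem also applies when the variance stays bounded, as on complete graphs, or tends to zero, as on stars with constant vertex weights.

\subsubsection{Rates of convergence}

Let $\dK(F)$ be the Kolmogorov distance between the law of $(F-\E F)/\sqrt{\var F}$ and $\mathrm N(0,1)$.

\begin{thm}[Berry--Esseen bounds]\label{thm:BE}
There is an absolute constant $\theta_0$ such that the following hold for every finite simple graph.
\begin{enumerate}[\upshape(a)]
\item If $\E(e^{\theta_0|\omega|}+e^{\theta_0|\nu|})<\infty$, then $\dK(F)\le C/s$.
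\item If the weights are bounded, then $\dK(F)\le C\delta/s$.
\end{enumerate}
\end{thm}

Part (a) covers Gaussian weights, and gives the rate $|V|^{-1/2}$ on connected graphs of bounded degree. Neither order can be improved in general. Indeed, let $\nu=0$, let $\omega$ take two values, and let $G$ be a star or a union of disjoint edges. Then $F$ is a function of a binomial variable, so it has an atom of mass at least $c|E|^{-1/2}=c\delta/s$. For disjoint edges, $\delta=1/2$.

\subsubsection{Sharpness and examples}

The exponent $2$ in~\eqref{eq:M} is optimal for both kinds of weights.

\begin{thm}[Failure below the second exponential moment]\label{thm:sharp}
Let one of $\omega,\nu$ be zero. There is a law for the other, call it $\xi$, with $\xi\ge0$ and $\E e^{\theta\xi}<\infty$ for all $\theta<2$, for which the following holds. Along a sequence of complete graphs $K_{n_k}$, $s$ is bounded, $\delta/s\to0$, and
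\[
(F-b_k)/c_k\tod\mathrm{Poisson}(1)
\]
for some constants $b_k$ and $c_k\to\infty$. In particular, the conclusions of Theorems~\ref{thm:var} and~\ref{thm:clt} fail.
\end{thm}

\begin{cor}\label{cor:ex}
Assume~\eqref{eq:M}.
\begin{enumerate}[\upshape(a)]
\item On every $d$-regular graph with $d\ge1$, $\var F$ is of order $|V|/d$. The central limit theorem holds as $|V|\to\infty$, however $d$ varies.
\item If $\nu$ is not constant, then $\var F\ge c|V|/\sqrt{1+|E|}$. The central limit theorem holds whenever $|V|\to\infty$ and $|E|=o(|V|^2)$.
\end{enumerate}
\end{cor}

Hypothesis~\eqref{eq:M} is needed only because of large degrees. In Section~\ref{ssec:bdd} we check that it can be dropped from the proof when the degrees are bounded, so the central limit theorems for $F$ in~\cite{DK,LS} are recovered.

\subsection{Heuristics}

The derivative of $F$ in the weight of a site $i$ is $p_i=\mu_G(i\in\fm)$, and the Hessian of $F$ is the covariance matrix $\kappa$ of the occupation variables. A normal approximation should hold when $\|\kappa p\|$ is small compared to $\|p\|^2$. The absolute row sums of $\kappa$, divided by $p_i$, grow with the degree, so they cannot be used for this. However, $p$ is a fractional matching. We show that $\sum_j|\kappa_{ij}|u_j\le Cp_i$ for \emph{every} fractional matching $u$, when the weights are bounded. This takes the place of correlation decay.

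The same inequality compares $p_i$ with $q_i$. There is no deterministic comparison, since bounded changes in the edge weights can alter the order of $p_i$. But if the activities are replaced one at a time by others with the same mean, the first order terms cancel, and the second order terms form a sum of the above kind. This is where second moments of $e^\omega$ and $e^\nu$ enter.

\subsection{Roadmap}

Section~\ref{sec:tech} collects the general tools. Section~\ref{sec:walk} contains the deterministic bounds on $\kappa$. In Section~\ref{sec:var} we carry out the replacement argument and prove Theorem~\ref{thm:var}. Theorem~\ref{thm:BE} is proved in Section~\ref{sec:BE} and Theorem~\ref{thm:clt} in Section~\ref{sec:clt}. Section~\ref{sec:ex} treats special families of graphs, and Section~\ref{sec:q} lists what remains open.

\section{Technical Results and Notation}\label{sec:tech}

Let $X=(X_j)$ be a finite family of independent random variables and let $f=f(X)$ be square integrable. We write $f=\sum_A f_A$ for its Hoeffding decomposition. Here $f_A$ depends only on $(X_j)_{j\in A}$ and integrates to zero in each of these variables, so the terms are orthogonal.

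\begin{lem}[Efron--Stein, see {\cite[Theorem 3.1]{BLM}}]\label{lem:ES}
If $f^{(k)}$ is a function of $X$ not depending on $X_k$, then $\var f\le\sum_k\E(f-f^{(k)})^2$.
\end{lem}

\begin{thm}[Talagrand~\cite{TAL}]\label{thm:tal}
Let $d_T(x,B)=\sup_{\|\alpha\|_2\le1}\inf_{x'\in B}\sum_j|\alpha_j|\ind_{x_j\ne x'_j}$. For measurable $B$ and $r\ge0$,
\[
\pr(X\in B)\pr(d_T(X,B)\ge r)\le e^{-r^2/4}.
\]
\end{thm}

\begin{thm}[Kahn--Kim~\cite{KK}]\label{thm:KK}
As $d\to\infty$, $q_v\sqrt d\to1$ uniformly over all $d$-regular simple graphs and all their vertices $v$.
\end{thm}

The next lemma is a version of the normal approximation of Chatterjee~\cite{CHAT} and Lachi\`eze-Rey and Peccati~\cite{LP}, with the remainder treated by the monotonicity argument of Shao and Zhang~\cite{SZ}. Let $X',X''$ be independent copies of $X$. For $t\in[0,1]$, let $Y_j=X''_j$ with probability $t$ and $Y_j=X_j$ otherwise, independently over $j$. For a vector $W$, let $D_j(W)$ be the increment of $f$ when the $j$-th coordinate moves from $X'_j$ to $X_j$, the other coordinates being those of $W$. Put
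\[
T_t=\sum_jD_j(X)D_j(Y),\qquad T^*_t=\sum_jD_j(X)|D_j(Y)| .
\]

\begin{lem}\label{lem:stein}
If $\sigma^2=\var f>0$, then
\[
2\sigma^2=\int_0^1\E T_t\,dt\qquad\text{and}\qquad \dK(f)\le\frac2{\sigma^2}\int_0^1\Bigl(\sqrt{\var T_t}+\sqrt{\var T^*_t}\Bigr)dt .
\]
\end{lem}

\begin{proof}
We have $\E[D_j(Y)\mid X]=\sum_{A\ni j}(1-t)^{|A|-1}f_A(X)$. Summing over $j$ and integrating in $t$ gives $f-\E f$. Exchanging $X_j$ and $X'_j$ changes the signs of $D_j(X)$ and $D_j(Y)$. Hence $\E T_t^*=0$, and for square integrable $h$,
\[
\cov(h(X),f(X))=\frac12\int_0^1\sum_j\E\bigl[(h(X)-h(X^j))D_j(Y)\bigr]dt,
\]
where $X^j$ is $X$ with $X_j$ replaced by $X'_j$. Taking $h=f$ gives the first claim.

Let $U=(f(X)-\E f)/\sigma$ and $U^j=U-D_j(X)/\sigma$. Let $\phi$ be the bounded solution of $\phi'(w)-w\phi(w)=\ind_{w\le z}-\Phi(z)$, where $\Phi$ is the standard normal distribution function. By \cite[Lemma 2.3]{CGS}, $|\phi'|\le1$, $|w\phi(w)|\le1$, and $w\phi(w)$ is non-decreasing. With $g(w)=w\phi(w)+\ind_{w>z}$, it follows that
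\[
|\phi(w)-\phi(w')-(w-w')\phi'(w)|\le(w-w')(g(w)-g(w')).
\]
We take $h=\phi(U)$ above and use the exchange once more, to get
\begin{align*}
\Bigl|\E U\phi(U)-\frac1{2\sigma^2}\int_0^1\E[\phi'(U)T_t]\,dt\Bigr|
&\le\frac1{2\sigma^2}\int_0^1\sum_j\E\bigl[(g(U)-g(U^j))D_j(X)|D_j(Y)|\bigr]dt\\
&=\frac1{\sigma^2}\int_0^1\E[g(U)T^*_t]\,dt .
\end{align*}
Since $\pr(U\le z)-\Phi(z)=\E[\phi'(U)-U\phi(U)]$ and $|g|\le2$, the second claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Notation and Assumptions}

\begin{enumerate}
\item We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Constants never depend on the graph.
\item The weight of a site $i$ is $\xi_i$ and its activity is $y_i=e^{\xi_i}$. For an edge $e=uv$ we put $\lambda_e=y_e/(y_uy_v)$. The Gibbs measure depends only on the $\lambda_e$.
\item For an induced subgraph $H$, $\mu_H(j):=\mu_H(j\in\fm)$, which is $0$ if $j$ is not a site of $H$. We put $p_i=\mu_G(i)=\partial F/\partial\xi_i$ and $\kappa_{ij}=\partial p_i/\partial\xi_j=\cov_{\mu_G}(\ind_{i\in\fm},\ind_{j\in\fm})$. We regard these as functions of the weights or of the activities, as convenient.
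\item A \emph{marginal vector} is the vector $u=(u_i)$ of inclusion probabilities of some random configuration. Thus $0\le u_i\le1$ and $\sum_{e\ni v}u_e\le1$.
\item $\|\cdot\|$ is the Euclidean norm over $\cS$, and $Q=\|p\|^2$.
\item $\hp_i$ is the value of $p_i$ when $y_i$ is replaced by $1$. Since $Z_G$ is affine in $y_i$,
\begin{align}\label{eq:one}
\ell_i:=F-F|_{y_i=1}=\log(1-\hp_i+y_i\hp_i)=-\log(1-p_i+p_i/y_i),
\end{align}
and $p_i=y_i\hp_i/(1-\hp_i+y_i\hp_i)$. With $\log_-z=\max(-\log z,0)$, this gives
\begin{align}
&(1\wedge y_i)\hp_i\le p_i\le(1\vee y_i)\hp_i,\qquad |p_i-y_i\hp_i|\le(1+y_i)^2\hp_i^{\,2},\label{eq:p}\\
&|\ell_i|\le\hp_i\,(y_i+\log_-y_i).\label{eq:l}
\end{align}
\end{enumerate}

\section{Alternating Walks and Covariance Bounds}\label{sec:walk}

In this section the weights are deterministic.

\subsection{The Alternating Walk}

The following walk is the disagreement path of van den Berg~\cite{VDB}. It lives on the path tree of Godsil~\cite{GOD}. For path expansions such as~\eqref{eq:alt} and~\eqref{eq:traj}, see~\cite{HL,KK}.

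\begin{definition}
Fix $v\in V$, and let $\fm\sim\mu_G$ and $\fm'\sim\mu_{G-v}$ be independent. Put $v_0=v$. Let $j_l$ be the site that covers $v_l$ in $\fm$ if $l$ is even, and in $\fm'$ if $l$ is odd. If $j_l$ is an edge, let $v_{l+1}$ be its other endpoint. Otherwise stop. We write $\gamma=(j_0,\dots,j_n)$ for the trajectory, $\sP_v$ and $\sE_v$ for its law and expectation, and $\pi_v(j)=\pi_v^G(j):=\sP_v(j\in\gamma)$.
\end{definition}

Put $H_l=G-\{v_0,\dots,v_{l-1}\}$. Given the past, the unexplored part of the configuration consulted at step $l$ has law $\mu_{H_l}$. So $j_l$ is distributed as the site covering $v_l$ under $\mu_{H_l}$, and the walk is self-avoiding. From the definition,
\begin{align}\label{eq:pi}
\sum_{a\in V}\pi_v(a)=1\qquad\text{and}\qquad\pi_v(j)\le\mu_G(j)+\mu_{G-v}(j).
\end{align}
For a non-negative function $z$ on the sites, define
\[
\|z\|_*=\max_{a\in V}z_a+\max_{a\in V}\Bigl(\sum_{e\ni a}\lambda_ez_e^2\Bigr)^{1/2}.
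\]

\begin{lem}\label{lem:walk}
For every vertex $v$, site $j$, trajectory $\gamma$ and $z\ge0$,
\begin{align}
\mu_G(j)-\mu_{G-v}(j)&=\sE_v\sum_l(-1)^l\ind_{j_l=j},\label{eq:alt}\\
p_v\sP_v(\gamma)&=y_v\,y_{j_0}\cdots y_{j_n}\,(Z_{H_{n+1}}/Z_G)^2,\label{eq:traj}\\
\sum_j\pi_v(j)z_j&\le\|z\|_* .\label{eq:key}
\end{align}
\end{lem}

\begin{proof}
Conditioning on the site that covers $v$ gives
\[
\mu_G(j)-\mu_{G-v}(j)=\sP_v(j_0=j)-\sum_{u\sim v}p_{vu}\bigl(\mu_{G-v}(j)-\mu_{G-v-u}(j)\bigr),
\]
and \eqref{eq:alt} follows by induction on $|V|$. Step $l$ has conditional probability $y_{j_l}Z_{H_{l+2}}/Z_{H_l}$ for $l<n$, and the last step has conditional probability $y_{j_n}Z_{H_{n+1}}/Z_{H_n}$. The product telescopes to give~\eqref{eq:traj}.

For \eqref{eq:key}, the vertices contribute at most $\max_az_a$ by~\eqref{eq:pi}. Let $M$ be the second term in $\|z\|_*$. Suppose that the walk is at $a$ and the remaining graph is $H$. It stops now with probability $\alpha=\mu_H(a)$. It moves to $b$ with probability $\lambda_{ab}\alpha\beta_b$, where $\beta_b=\mu_{H-a}(b)$, and then stops at $b$ with probability $\beta_b$. So it stops at the next step with probability $\alpha'=\sum_b\lambda_{ab}\alpha\beta_b^2$. By the Cauchy--Schwarz inequality, the expected contribution of the edge crossed at this step is
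\[
\sum_b\lambda_{ab}\alpha\beta_bz_{ab}\le M\sqrt{\alpha\alpha'}\le M(\alpha+\alpha')/2 .
\]
We take expectations and sum over the steps. The walk stops exactly once, so the total is at most $M$.
\end{proof}

For $z=\ind_V$ and $z=\ind_E$, \eqref{eq:key} gives the known bounds on the total influence for monomers~\cite{AASV} and for dimers~\cite{CLV}. The latter grows like the square root of the degree. We will apply~\eqref{eq:key} to marginal vectors instead.

For an edge $i=uv$, with its endpoints in a fixed order, put $\pi_i=\pi^G_u+\pi_v^{G-u}$. For distinct sites $i,j$ define
\[
\Gamma_{ij}=\Gamma_{ji}:=\min\{p_i\pi_i(j),\,p_j\pi_j(i)\}.
\]
We call a non-negative function $\Psi$ of the weights \emph{tame} if $\Psi(\xi')\le\exp(c\sum_i|\xi_i-\xi'_i|)\Psi(\xi)$ for all $\xi,\xi'$, with an absolute constant $c$.

\begin{cor}\label{cor:gamma}
The functions $p_i$ and $\Gamma_{ij}$ are tame. For $i\ne j$ and $z\ge0$,
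\[
|\kappa_{ij}|\le\Gamma_{ij}\qquad\text{and}\qquad\sum_{j\ne i}\Gamma_{ij}z_j\le2p_i\|z\|_* .
\]
If all $\lambda_e$ equal $\lambda$, then $p_i\asymp q_i$, with constants depending only on $\lambda$.
\end{cor}

\begin{proof}
Partition functions are tame with $c=1$. Sums and minima preserve the constant $c$, so tameness follows from~\eqref{eq:traj}. We have $\kappa_{ij}=p_i(\mu_{G-i}(j)-\mu_G(j))$, where $G-i$ is $G$ without the vertices covered by $i$. The two inequalities now follow from \eqref{eq:alt} and~\eqref{eq:key}. For the last claim, give all edges weight $0$ and all vertices weight $x$, so that $\lambda=e^{-2x}$. Taking $z=\ind_V$ shows that $|\frac{d}{dx}\log p_i|\le3$.
\end{proof}

\subsection{Bounded Activities}

In this subsection we assume that $\lambda_e\le\Lambda$ for all $e$, and constants depend only on $\Lambda$.

\begin{lem}\label{lem:harnack}
If $j$ is a site of $H-v$, then $\mu_{H-v}(j)\asymp\mu_H(j)$. Moreover, $p_{ab}\asymp\lambda_{ab}p_ap_b$ for every edge $ab$. For every marginal vector $u$ and $0\le\tau\le1$,
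\begin{align}\label{eq:bdd}
\Gamma_{ij}\lesssim p_ip_j\qquad\text{and}\qquad\sum_{j\ne i}\Gamma_{ij}u_j\ind_{u_j\le\tau}\lesssim\sqrt\tau\,p_i .
\end{align}
\end{lem}

\begin{proof}
Splitting $Z_H$ according to the site that covers $a$ gives
\begin{align}\label{eq:rec}
\frac1{\mu_H(a)}=1+\sum_{b\sim a}\lambda_{ab}\mu_{H-a}(b),\qquad\mu_H(ab)=\lambda_{ab}\mu_H(a)\mu_{H-a}(b).
\end{align}
By \eqref{eq:pi} and~\eqref{eq:alt}, $\sum_b|\mu_{H-a}(b)-\mu_{H-a-v}(b)|\le1$. Hence $1/\mu_H(a)$ and $1/\mu_{H-v}(a)$ differ by at most $\Lambda$. Both are at least $1$, so their ratio is at most $1+\Lambda$. The claims about edges follow from the second identity in~\eqref{eq:rec}. Now \eqref{eq:pi} gives $\pi_i(j)\lesssim p_j$. Finally, $z_j=u_j\ind_{u_j\le\tau}$ satisfies $\|z\|_*\le\tau+\sqrt{\Lambda\tau}$.
\end{proof}

For Theorem~\ref{thm:BE}(b) we also need the cancellations in $\kappa$. Spectral independence of the monomer-dimer model, with a bound independent of the degree, is due to Chen, Chen and Zhang~\cite{CCZ}. We give a proof by the alternating walk of the form that we use.

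\begin{lem}\label{lem:SI}
For every real function $z$ on the sites, $\sum_i(\kappa z)_i^2/p_i\lesssim\sum_ip_iz_i^2$.
\end{lem}

\begin{proof}
Let $N(\fm)=\sum_{i\in\fm}z_i$ and $\mathcal V=\var_{\mu_G}N$. Let $\partial$ denote differentiation of the weights in the direction $z$, and put $d_i=\partial\log p_i=(\kappa z)_i/p_i$. Since $\mathcal V=\sum_ip_id_iz_i$, by the Cauchy--Schwarz inequality it is enough to show that
\begin{align}\label{eq:SI}
\sum_ip_id_i^2\lesssim\mathcal V .
\end{align}
Both sides depend only on $N$ up to an additive constant, and $\ind_{v\in\fm}=1-\sum_{e\ni v}\ind_{e\in\fm}$. So we may assume in~\eqref{eq:SI} that $z$ vanishes on $V$.

For the walk from $u$, put $A=\sum_l(-1)^lz_{j_l}$ and $S=\partial\log\sP_u(\gamma)$. Let $h_l=\partial\log(Z_{H_{l+1}}/Z_{H_l})$ for $l\le n$, and $h_{n+1}=0$. The logarithmic derivative of the conditional probability of step $l$ is $m_l=z_{j_l}+h_l+h_{l+1}$. The $m_l$, extended by zero after the walk stops, are martingale differences. Moreover, $\sum_lm_l=S$ and $\sum_l(-1)^lm_l=A+h_0=A+d_u$. These two sums have mean zero and the same variance, so
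\[
\sE_uS^2+d_u^2=\sE_uA^2 .
\]

Take independent $\fm,\fm'\sim\mu_G$. Then $N(\fm)-N(\fm')$ is a sum over the components of the symmetric difference of their edge sets. Exchanging $\fm$ and $\fm'$ on one component preserves the probability and changes the sign of that term. Hence $2\mathcal V$ is the expected sum of the squares of the terms. Given $u\in\fm'$, the component of $u$ is traced by the walk from $u$, and its term is $A$. A component contains at most two monomers of $\fm'$. Therefore
\begin{align}\label{eq:fisher}
\sum_up_u\bigl(\sE_uS^2+d_u^2\bigr)\le4\mathcal V .
\end{align}

For an edge $e=uv$, put $\rho=p_u\mu_{G-u}(v)=p_up_v+\kappa_{uv}$, so that $p_e=\lambda_e\rho$. Then
\[
d_e=z_e+d_u+d_v+R_e,\qquad\text{where}\quad\rho R_e=\partial\kappa_{uv}-\kappa_{uv}(d_u+d_v).
\]
By \eqref{eq:alt}, $\kappa_{uv}=-p_u\sE_u[(-1)^n;j_n=v]$. Differentiating gives $|\rho R_e|\le p_u\sE_u[|S-d_v|;j_n=v]$. By \eqref{eq:pi} and Lemma~\ref{lem:harnack}, $p_u\pi_u(v)\lesssim\rho$. The Cauchy--Schwarz inequality now yields
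\[
p_eR_e^2\lesssim p_u\sE_u[S^2+d_v^2;\,j_n=v].
\]
Formula~\eqref{eq:traj} is invariant under reversal of the path, so $p_u\pi_u(v)=p_v\pi_v(u)$. As $G$ is simple, summing over $e$ and using \eqref{eq:pi} and~\eqref{eq:fisher} gives $\sum_ep_eR_e^2\lesssim\mathcal V$.

Finally, $\sum_{e\ni u}p_ed_e=-p_ud_u$ for each vertex $u$. We multiply the formula for $d_e$ by $p_ed_e$ and sum over $e$, to obtain
\[
\sum_ip_id_i^2=\mathcal V+\sum_ep_ed_eR_e\le\mathcal V+\frac12\sum_ep_ed_e^2+\frac12\sum_ep_eR_e^2 .
\]
This proves~\eqref{eq:SI}.
\end{proof}

\section{Free Energy: Stability and Variance}\label{sec:var}

We assume~\eqref{eq:M} in this section.

\subsection{Replacing the Activities}

Call a family of independent pairs of activities $(x_i,x'_i)_{i\in V\cup E}$ \emph{admissible} if each of $x_i$ and $x'_i$ has the law of a conditional expectation of $e^{\xi_i}$. In particular, $\E x_i=\E x'_i$. Put
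\[
w_i=1+x_i+x'_i\qquad\text{and}\qquad\eps=\max_i\E[w_i^2;\,x_i\ne x'_i].
\]
Note that $\eps\lesssim1$.

\begin{lem}\label{lem:stab}
There is a bounded function $\psi$, depending only on the laws of the weights, with $\psi(\eps)\to0$ as $\eps\to0$, such that every admissible family satisfies
\[
\E Q(x)\asymp s^2\qquad\text{and}\qquad\E\|p(x)-p(x')\|^2\le\psi(\eps)s^2 .
\]
\end{lem}

\begin{proof}
Let $x^t_i=x'_i$ with probability $t$ and $x_i^t=x_i$ otherwise, independently over $i$. Jensen's inequality gives $\E(1\wedge x^t_i)\ge\E(1\wedge e^{\xi_i})$. Hence, by \eqref{eq:p} and independence,
\begin{align}\label{eq:hat}
\E\|\hp(x^t)\|^2\lesssim\E Q(x^t).
\end{align}
For a non-isolated vertex $v$ put $A_v=\sum_{e\ni v}(p_e/(1-p_v))^2$, and put $A_v=0$ otherwise. This does not depend on the activity of $v$, and $\sum_{e\ni v}p_e^2\le A_v\le1$. Considering $p_v\le1/2$ and $p_v>1/2$ separately, we see that $A_v\le4p_v^2+4\sum_{e\ni v}p_e^2$. Thus
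\begin{align}\label{eq:A}
\sum_vA_v\le8Q\qquad\text{if }\cS=V\cup E .
\end{align}

\emph{Discarding extreme activities.} Call a site $i$ extreme if $x_i$ or $x'_i$ lies outside $[1/K,K]$. We take $K$ so large that no site outside $\cS$ is extreme. The variables $w_i^2$ are uniformly integrable over all admissible families. Also $\pr(x_i>K)\le\E e^{\xi_i}/K$ and $\pr(x_i<1/K)\le\E(2-Ke^{\xi_i})_+$, and likewise for $x_i'$. So there are $\eta_K\to0$, independent of the family, with $\E[w_i^2;\,i\text{ extreme}]\le\eta_K$.

Let $\chi_i=0$ if $i$ is an edge which is extreme or has an extreme endpoint, and $\chi_i=1$ otherwise. By \eqref{eq:p} and~\eqref{eq:hat}, the extreme edges contribute at most $C\eta_K\E Q(x^t)$ to $\E Q(x^t)$. Edges of $\cS$ with an extreme endpoint occur only if $\cS=V\cup E$, and they contribute at most $\eta_K\sum_v\E A_v(x^t)$. By~\eqref{eq:A},
\begin{align}\label{eq:bad}
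\E\sum_{i\in\cS}(1-\chi_i)p_i(x^t)^2\le C\eta_K\E Q(x^t).
\end{align}
Define $g(t)=\E\sum_{i\in\cS}\chi_i(p_i(x^t)-p_i(x))^2$. For $K$ at least some constant $K_0$ we have $C\eta_K\le1/2$, and then
\begin{align}\label{eq:Qt}
\E Q(x^t)\le4g(t)+4\E Q(x).
\end{align}

\emph{Replacing one activity.} We have $g'(t)=\sum_{j\in\cS}\E\Delta_j$, where $\Delta_j$ is the change in the sum defining $g$ when the $j$-th coordinate of $x^t$ is switched from $x_j$ to $x'_j$. If $j$ is an isolated vertex, then $\Delta_j=0$. Fix any other $j$, and condition on the variables at all other sites.

Under the activities $x^t$, let $a_i$ and $a_i+b_i$ be the probabilities of $i\in\fm$ given $j\notin\fm$ and given $j\in\fm$, respectively, and let $r=\hp_j$. Define $a^\circ_i,b^\circ_i,r^\circ$ in the same way under $x$. None of these depends on $(x_j,x'_j)$. Let $P$ and $P'$ be the values of $p_j(x^t)$ before and after the switch, and let $P^\circ=p_j(x)$. Then
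\begin{align}\label{eq:Delta}
\Delta_j=(P'-P)\sum_{i\in\cS}\chi_ib_i\bigl[2(a_i-a^\circ_i)+b_i(P+P')-2b_i^\circ P^\circ\bigr].
\end{align}
We divide the sum into three parts.
\begin{enumerate}[(i)]
\item For $i=j$ we have $a_i=a_i^\circ=0$ and $b_i=b_i^\circ=1$. This term is at most $2(P+P'+P^\circ)$ in absolute value.
\item If $j$ is a vertex and $i$ is an edge at $j$, then $b_i=-a_i$ and $b^\circ_i=-a^\circ_i$. These terms total at most $2\sum_ia_i(a_i+a_i^\circ)\le3(A_j(x^t)+A_j(x))$ in absolute value. They occur only if $\cS=V\cup E$.
\item For the remaining $i$, neither $\chi_i$ nor $\lambda_i$ (for an edge) depends on the activities at $j$, and $\lambda_i\le K^3$ if $\chi_i=1$. Choose the activity of $j$ so that $p_j=1/2$; then $\kappa_{ji}=b_i/4$. Corollary~\ref{cor:gamma} gives $\sum_i\chi_i|b_i|u_i\le4(1+K^{3/2})$ for every marginal vector $u$, the sum being over these $i$. We apply this to $a$, $a+b$, $a^\circ$ and $a^\circ+b^\circ$. It follows that this part is within $C_K(P+P'+P^\circ)$ of $B=2\sum_i\chi_ib_i(a_i-a_i^\circ)$. Here $|B|\le C_K$, and $B$ does not depend on $(x_j,x'_j)$.
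\end{enumerate}
Let $\E_j$ denote integration over $(x_j,x'_j)$. We have $P=P'$ when $x_j=x'_j$, and $\E x_j=\E x'_j$. Hence, by~\eqref{eq:p},
\begin{align*}
|\E_j(P'-P)|=\bigl|\E_j[(P'-x'_jr)-(P-x_jr);\,x_j\ne x'_j]\bigr|&\le2\eps r^2,\\
\E_j\bigl[|P'-P|(P+P'+P^\circ)\bigr]&\le\eps r(2r+r^\circ).
\end{align*}
Part (ii) contributes at most $3\eps(A_j(x^t)+A_j(x))$ to $\E_j\Delta_j$. We sum over $j$ and use \eqref{eq:hat}, \eqref{eq:A} and~\eqref{eq:Qt}, to get
\[
g'(t)\le C_K\eps\,\bigl(g(t)+\E Q(x)\bigr),\qquad\text{and so}\qquad g(1)\le(e^{C_K\eps}-1)\E Q(x).
\]

\emph{Conclusion.} With $K=K_0$, \eqref{eq:Qt} gives $\E Q(x')\lesssim\E Q(x)$, and the reverse holds by symmetry. We apply this with $x'_i=\E e^{\xi_i}$, and Corollary~\ref{cor:gamma} gives $\E Q(x)\asymp s^2$. For a general admissible family and any $K\ge K_0$, \eqref{eq:bad} at $t=0$ and $t=1$ now yields
\[
\E\|p(x)-p(x')\|^2\lesssim(e^{C_K\eps}-1+\eta_K)s^2 .
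\]
Taking the infimum over $K$ defines $\psi$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:var}}

By Lemma~\ref{lem:ES}, \eqref{eq:l}, \eqref{eq:hat} and Lemma~\ref{lem:stab},
\[
\var F\le\sum_{i\in\cS}\E\ell_i^2\lesssim\E\|\hp\|^2\lesssim s^2 .
\]
For the lower bound we use Lemma~\ref{lem:stein} with $f=F$ and $X=(\xi_j)_{j\in\cS}$. Let $h$ be a primitive of $1\wedge e^x$. By~\eqref{eq:p}, $D_j(W)$ has the sign of $X_j-X'_j$, and $|D_j(W)|\ge\hp_j(W)|h(X_j)-h(X'_j)|$. Using independence and \eqref{eq:p} again,
\[
\E T_t\gtrsim\sum_{j\in\cS}\E[\hp_j(X)\hp_j(Y)]\gtrsim\sum_{j\in\cS}\E[p_j(X)p_j(Y)]=\E Q-\frac12\E\|p(X)-p(Y)\|^2 .
\]
In particular $\E T_t\ge0$ for all $t$. The family $(e^{X_j},e^{Y_j})$ is admissible with $\eps\lesssim t$. By Lemma~\ref{lem:stab}, $\E T_t\gtrsim s^2$ for all $t$ below a positive constant. Integrating in $t$ completes the proof.\qed

\subsection{Truncation}

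For $L>0$, let $y'_i$ be the conditional expectation of $y_i$ given $(-L)\vee\xi_i\wedge L$, and let $F^L$ be the free energy with these activities. The weights $\log y'_i$ are bounded, and for large $L$ they have the same set $\cS$.

\begin{lem}\label{lem:trunc}
We have $\sup_G s^{-2}\var(F-F^L)\to0$ as $L\to\infty$.
\end{lem}

\begin{proof}
The family $(y_i,y'_i)$ is admissible, with $\eps=\eps_L\to0$. By Lemma~\ref{lem:ES},
\[
\var(F-F^L)\le\sum_{i\in\cS}\E(\ell_i(y)-\ell_i(y'))^2 .
\]
Fix $R<L$. If $|\xi_i|\le R$, then $y_i=y'_i$, and the last expression in \eqref{eq:one} gives $|\ell_i(y)-\ell_i(y')|\le e^R|p_i(y)-p_i(y')|$. On $\{|\xi_i|>R\}$ we use~\eqref{eq:l}, together with Jensen's inequality for the convex function $z^2+(\log_-z)^2$. By \eqref{eq:hat} and Lemma~\ref{lem:stab},
\[
s^{-2}\var(F-F^L)\lesssim e^{2R}\psi(\eps_L)+\max_i\E[\xi_i^2+e^{2\xi_i};\,|\xi_i|>R].
\]
We let $L\to\infty$ and then $R\to\infty$.
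\end{proof}

\section{Rates of Convergence}\label{sec:BE}

For part (b) of Theorem~\ref{thm:BE} we first compare $p_k$ and $q_k$ site by site.

\begin{lem}\label{lem:mom}
Let the weights be bounded. For each fixed integer $r\ge1$ we have $\E p_k^r\asymp q_k^r$. Moreover, there is a constant $A$ such that
\[
\sum_{k\in\cS}\E[p_k^2;\,p_k>A\delta]\lesssim\delta^2s^2 .
\]
\end{lem}

\begin{proof}
Here $p_k\asymp\hp_k$. Put $y^t=\E y+t(y-\E y)$ and $u_k=\log\hp_k(y^t)$. The function $\hp_k$ is a ratio of two partition functions, each affine in $y_j$. So for $j\ne k$, with Gibbs probabilities evaluated at $y_k=1$,
\[
\frac{\partial\log\hp_k}{\partial y_j}=\frac{\mu_{G-k}(j)-\mu_G(j)}{y_j},\qquad
\frac{\partial^2\log\hp_k}{\partial y_j^2}=-\frac{\mu_{G-k}(j)^2-\mu_G(j)^2}{y_j^2}.
\]
By Corollary~\ref{cor:gamma} and Lemma~\ref{lem:harnack}, the square of the first and the absolute value of the second are $\lesssim\Gamma_{kj}p_j/p_k$. By tameness, changing $y_j$ and $y_k$ within a fixed compact subset of $(0,\infty)$ alters this bound by a bounded factor, and alters $u_k$ by at most a constant $B$.

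For smooth $\varphi$, put $\varphi^*(u)=\sup_{|u'-u|\le B}(|\varphi'(u')|+|\varphi''(u')|)$. The derivative of $\E\varphi(u_k)$ in $t$ is a sum over $j$ of expectations of $y_j-\E y_j$ times a partial derivative. We may subtract from that partial derivative its value when the $j$-th activity is $\E y_j$, which is independent of $y_j$. The mean value theorem then gives
\begin{align}\label{eq:interp}
\Bigl|\frac d{dt}\E\varphi(u_k)\Bigr|\lesssim\E\Bigl[\varphi^*(u_k)\sum_{j\in\cS\setminus\{k\}}\frac{\Gamma_{kj}p_j}{p_k}\Bigr],
\end{align}
with everything evaluated at $y^t$. The sum is bounded, by~\eqref{eq:bdd}. At $t=0$ we have $\hp_k\asymp q_k$, by Corollary~\ref{cor:gamma}. Taking $\varphi(u)=e^{ru}$ and using Gronwall's inequality proves the first claim, uniformly in $t$.

For the second claim, define $\Theta(a)=\sup_t\sum_{k\in\cS}\E[e^{2u_k};\,e^{u_k}>a\delta]$, so that $\Theta\lesssim s^2$. Let $\zeta$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Take $\varphi(u)=e^{2u}\zeta(u-\log(a\delta))$. If $a$ exceeds a constant $a_0$, then $\varphi(u_k)=0$ at $t=0$ for all $k\in\cS$. Also $\varphi^*(u)\lesssim e^{2u}\ind\{e^u>e^{-B}a\delta\}$.

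We sum \eqref{eq:interp} over $k\in\cS$. By~\eqref{eq:bdd}, the terms with $p_j\le\sqrt\delta$ contribute $\lesssim\delta^{1/4}\Theta(e^{-B}a)$. In the other terms we sum over $k$ first. By the symmetry of $\Gamma$ and~\eqref{eq:bdd}, they contribute at most a constant times
\[
\E\sum_{j\in\cS}p_j\ind_{p_j>\sqrt\delta}\sum_{k\ne j}\Gamma_{jk}p_k\lesssim\sum_{j\in\cS}\E[p_j^2;\,p_j>\sqrt\delta]\le\delta^{-2}\sum_{j\in\cS}\E p_j^6\lesssim\delta^2s^2 .
\]
Thus $\Theta(ea)\lesssim\delta^{1/4}\Theta(e^{-B}a)+\delta^2s^2$ for all $a>a_0$. Eight iterations complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BE}}

We apply Lemma~\ref{lem:stein} to $F$. Since $F$ is increasing in each weight, both $T_t$ and $T^*_t$ have the form
\[
T=\sum_{j\in\cS}\epsilon_jD_j(X)D_j(Y),
\]
where $\epsilon_j$ is either $1$ or the sign of $X_j-X'_j$. By Theorem~\ref{thm:var}, it is enough to show, uniformly in $t$, that $\var T\lesssim s^2$ in case (a) and $\var T\lesssim\delta^2s^2$ in case (b).

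We use Lemma~\ref{lem:ES} for the independent triples $(X_k,X'_k,Y_k)$. Let $W^{(k)}$ be $W$ with its $k$-th weight set to $0$. Put $T^{(k)}=\sum_{j\ne k}\epsilon_jD_j(X^{(k)})D_j(Y^{(k)})$ and $D_{kj}(W)=D_j(W)-D_j(W^{(k)})$. Then
\begin{align}\label{eq:T}
\begin{split}
T-T^{(k)}={}&\epsilon_kD_k(X)D_k(Y)\\
&+\sum_{j\ne k}\epsilon_j\bigl[D_{kj}(X)D_j(Y)+D_j(X)D_{kj}(Y)-D_{kj}(X)D_{kj}(Y)\bigr].
\end{split}
\end{align}

\emph{Part (a).} Put $b_i=\exp(|X_i|+|X'_i|+|Y_i|)$, using the constant weights for sites outside $\cS$. Below, $c$ denotes absolute constants. The increment $D_j$ is an integral of $p_j$, and $D_{kj}$ is a double integral of $\kappa_{kj}$. So tameness gives, for $W\in\{X,Y\}$,
\[
|D_j(W)|\le b_j^cp_j(W),\qquad|D_{kj}(W)|\le(b_jb_k)^c\min\{\Gamma_{kj}(W),p_j(W)\}.
\]
Therefore
\[
|T-T^{(k)}|\lesssim b_k^cp_k(X)+\sum_{j\ne k}(b_jb_k)^c\bigl[\Gamma_{kj}(X)p_j(Y)+\Gamma_{kj}(Y)p_j(X)\bigr].
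\]
By \eqref{eq:p} and independence, the first term has second moment $\lesssim\E p_k^2$. The two sums are treated alike, and we consider the first.

Its second moment is the sum over $j,l$ of $\E[(b_jb_k^2b_l)^c\Psi]$, where
\[
\Psi=\Gamma_{kj}(X)\Gamma_{kl}(X)p_j(Y)p_l(Y).
\]
Let $I$ consist of $j,k,l$ and the vertices covered by $j$ and $l$, so that $|I|\le7$. Let $\Psi_0$ be the value of $\Psi$ when $X_i=Y_i=0$ for all $i\in I$. It is independent of $(b_i)_{i\in I}$, and it is within a factor $\prod_{i\in I}b_i^c$ of $\Psi$. Choose $K$ with $\pr(b_i\le K)\ge1/2$ for all $i$ and $t$. Let $\chi_j=0$ if $j$ is an edge with $\lambda_j(X)>K^3$, and $\chi_j=1$ otherwise. If $b_i\le K$ for all $i\in I$, then $\chi_j\chi_l=1$. Hence, for $\theta_0$ large enough,
\[
\E[(b_jb_k^2b_l)^c\Psi]\lesssim\E\Psi_0\lesssim\E[\chi_j\chi_l\Psi].
\]
By Corollary~\ref{cor:gamma}, the sum of the right hand side over $j$ and $l$ is
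\[
\E\Bigl(\sum_{j\ne k}\Gamma_{kj}(X)\chi_jp_j(Y)\Bigr)^2\le4(1+K^{3/2})^2\E p_k^2 .
\]
Summing over $k$ gives $\var T\lesssim\E Q\lesssim s^2$.

\emph{Part (b).} Fix $W\in\{X,Y\}$, and evaluate $p$ and $\kappa$ at $W$. Multiplying the activities of $j$ and $k$ by $1+\alpha$ and $1+\beta$ multiplies the partition function by $(1+\alpha p_j)(1+\beta p_k)+\alpha\beta\kappa_{kj}$. Let $\theta_j$ and $\theta'_j$ be the values of $\alpha/(1+\alpha p_j)$ for $1+\alpha=e^{X_j-W_j}$ and $1+\alpha=e^{X'_j-W_j}$. Let $\eta_k=\beta/(1+\beta p_k)$ with $1+\beta=e^{-W_k}$. Then
\[
D_{kj}(W)=\log\frac{1+\theta'_j\eta_k\kappa_{kj}}{1+\theta_j\eta_k\kappa_{kj}}=\eta_k(\theta'_j-\theta_j)\kappa_{kj}+O(\kappa_{kj}^2),
\]
because $\theta_j,\theta'_j,\eta_k$ are bounded, and the numerator and denominator are bounded away from $0$.

We insert this in~\eqref{eq:T}. By~\eqref{eq:bdd}, $\sum_{j\ne k}\kappa_{kj}^2\lesssim p_k\sum_{j\ne k}\Gamma_{kj}p_j\lesssim p_k^2$. This bounds both the error terms and the products $D_{kj}(X)D_{kj}(Y)$. We obtain
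\[
|T-T^{(k)}|\lesssim|(\kappa(X)z)_k|+|(\kappa(Y)z')_k|+p_k(X)^2+p_k(Y)^2 .
\]
Here $z_j=\epsilon_j(\theta'_j-\theta_j)D_j(Y)$ for $j\in\cS$, with $\theta_j,\theta'_j$ computed for $W=X$, and $z_j=0$ otherwise. The vector $z'$ is defined with the roles of $W=X$ and $W=Y$ reversed. The terms with $j=k$ have been absorbed into $p_k(X)^2+p_k(Y)^2$. Note that $z$ does not depend on $k$, and that $|z_j|\lesssim p_j(Y)$.

By~\eqref{eq:bdd}, $|(\kappa(X)z)_k|\lesssim p_k(X)$. We use this when $p_k(X)>A\delta$, and Lemma~\ref{lem:SI} for the other $k$. This gives
\[
\sum_{k\in\cS}(\kappa(X)z)_k^2\lesssim\delta\sum_{j\in\cS}p_j(X)p_j(Y)^2+\sum_{k\in\cS}p_k(X)^2\ind_{p_k(X)>A\delta}.
\]
By Lemma~\ref{lem:mom} and H\"older's inequality, the expectation is $\lesssim\delta^2s^2$. The same holds for $z'$, and $\sum_{k\in\cS}\E p_k^4\lesssim\delta^2s^2$. Hence $\var T\lesssim\delta^2s^2$.\qed

\section{Central Limit Theorem for the Free Energy}\label{sec:clt}

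We drop the index $n$ where no confusion can arise.

\subsection{Proof of Theorem~\ref{thm:clt}: Sufficiency}

Suppose that $\delta/s\to0$. For each large $L$, Theorem~\ref{thm:BE}(b) gives the central limit theorem for $F^L$. By Lemma~\ref{lem:trunc} and Theorem~\ref{thm:var}, $\var(F-F^L)/\var F\to0$ as $L\to\infty$, uniformly in $n$. So the $L^2$ distance between the standardized versions of $F$ and $F^L$ tends to $0$ uniformly in $n$. The central limit theorem for $F$ follows.\qed

\subsection{Proof of Theorem~\ref{thm:clt}: Necessity}

Let the weights be bounded. Suppose that the central limit theorem holds, and that $\delta\ge c_0s$ along a subsequence, for some $c_0>0$. Then $s\le1/c_0$ along this subsequence. Label $\cS$ by $1,2,\dots$ so that $q_1\ge q_2\ge\cdots$, and put $q_l=0$ for $l>|\cS|$. Passing to a further subsequence, we may assume that $q_l/s\to a_l$ for each $l$, and that $s^{-2}\var F$ converges. Note that $\sum_la_l^2\le1$. Choose $k_n\to\infty$ so slowly that
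\begin{align}\label{eq:slow}
\sum_{l\le k_n}|q_l^2/s^2-a_l^2|\to0 .
\end{align}
Let $I$ consist of the sites with label at most $k_n$, and let $J=\cS\setminus I$. Then $\sum_{j\in J}q_j^4\le s^4/k_n\to0$.

We first show that $I$ and $J$ contribute independent summands. Let $\nabla_i$ subtract from a function its value at $\xi_i=0$. The Hoeffding terms $F_A$ with $A\supseteq\{i,j\}$ are also Hoeffding terms of $\nabla_i\nabla_jF$, and $|\nabla_i\nabla_jF|\lesssim\Gamma_{ij}$ by tameness. By~\eqref{eq:bdd}, H\"older's inequality and Lemma~\ref{lem:mom},
\[
\sum_{A\text{ meets }I\text{ and }J}\E F_A^2\lesssim\E\sum_{i\in I}p_i\sum_{j\in J}\Gamma_{ij}p_j\lesssim\E\Bigl[Q\max_{j\in J}p_j^{1/2}\Bigr]\lesssim s^2\Bigl(\sum_{j\in J}q_j^4\Bigr)^{1/8}=o(s^2).
\]
Thus $(F-\E F)/s-g_n-h_n\to0$ in $L^2$, where
\[
g_n=s^{-1}\E[F-\E F\mid\xi_I],\qquad h_n=s^{-1}\E[F-\E F\mid\xi_J].
\]
These variables are independent, centered and bounded in $L^2$, so both converge in law along a subsequence. By Cram\'er's theorem, independent summands of a Gaussian variable are Gaussian. Hence the limit $g$ of $g_n$ is Gaussian, possibly degenerate. By Lemma~\ref{lem:mom}, the function $\E[g_n\mid\xi_1]$ has derivative $\gtrsim q_1/s\ge c_0$ on an interval containing the support of $\xi_1$. So $\E|g_n|$ is bounded away from $0$, and $g$ is non-degenerate.

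We now show that the lower tail of $g$ is too light. The function $g_n$ of $\xi_I$ is convex, and $\E(\partial_lg_n)^2\le s^{-2}\E p_l^2\lesssim q_l^2/s^2$. Given $\eps>0$, fix $k\ge1$ with $\sum_{l>k}a_l^2<\eps^2$. By~\eqref{eq:slow} and Markov's inequality, there is $C_0$, not depending on $\eps$, such that for large $n$ the conditions
\[
g_n(x)\ge-C_0,\qquad\sum_{l\in I}(\partial_lg_n(x))^2\le C_0^2,\qquad\sum_{l\in I,\,l>k}(\partial_lg_n(x))^2\le C_0^2\eps^2
\]
hold at $x=\xi_I$ with probability at least $1/2$. Let $B$ be the set of points in the support of $\xi_I$ at which $g_n\le-u$. For such an $x$ and any $x'\in B$, convexity gives
\[
u-C_0\le\sum_{l\in I}\partial_lg_n(x)(x_l-x'_l)\lesssim\sqrt k+\sum_{l\in I,\,l>k}|\partial_lg_n(x)|\ind_{x_l\ne x'_l}.
\]
Hence $d_T(x,B)\ge(u-C\sqrt k)/(C\eps)$. By Theorem~\ref{thm:tal}, for $u>C\sqrt k$,
\[
\pr(g<-u)\le\liminf_n\pr(g_n\le-u)\le2\exp\Bigl(-\frac{(u-C\sqrt k)^2}{4C^2\eps^2}\Bigr).
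\]
Since $\eps$ is arbitrary, $u^{-2}\log\pr(g<-u)\to-\infty$ as $u\to\infty$. This is impossible for a non-degenerate Gaussian variable.\qed

\section{Special Families of Graphs}\label{sec:ex}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Consider $K_n$ with $n\ge4$ and all activities in $[1,a]$, and put $N=|\cS|$. By Lemma~\ref{lem:harnack},
\[
1=p_v+\sum_{u\ne v}p_{uv}\asymp p_v\Bigl(1+\sum_up_u\Bigr),
\]
with constants depending only on $a$. Summing over $v$ gives $\sum_up_u\asymp\sqrt n$. So $p_v\asymp n^{-1/2}$ and $p_e\asymp n^{-1}$, that is, $p_i\asymp N^{-1/2}$ for $i\in\cS$. In particular $s\asymp1$ and $\delta/s\to0$. There is therefore a constant $C(a)\ge2$ with the following two properties.
\begin{enumerate}[(i)]
\item If the activities on $\cS$ are independent with values in $[1,a]$, then $\var F\le C(a)$. This follows from Lemma~\ref{lem:ES} and~\eqref{eq:l}.
\item If $B\subseteq\cS$ consists of at most $n/4$ disjoint sites, then $N^{|B|/2}\mu_G(B\subseteq\fm)$ lies between $C(a)^{-|B|}$ and $C(a)^{|B|}$. This follows by conditioning on one site at a time, which leaves a smaller complete graph.
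\end{enumerate}

Put $a_0=N_0=1$. Given $a_{k-1}$ and $N_{k-1}$, let $c_k=kC(a_{k-1})$. Choose $n_k\ge4$ so large that the corresponding value $N_k$ of $N$ exceeds $\max\{e^{kc_k},2^kN_{k-1},a_{k-1}^2\}$, and put $a_k=e^{c_k}\sqrt{N_k}$. Let $e^\xi=a_k$ with probability $1/N_k$ for $k\ge1$, and $e^\xi=1$ otherwise. For $0<\theta<2$,
\[
\E e^{\theta\xi}\le1+\sum_kN_k^{\theta/k+\theta/2-1}<\infty .
\]

On $K_{n_k}$, let $B$ be the set of sites with activity $a_k$. Then $|B|\tod\mathrm{Poisson}(1)$. With probability tending to $1$, no activity exceeds $a_k$, and $B$ consists of at most $n_k/4$ disjoint sites. Let $F^\circ$ and $\mu^\circ$ be the free energy and Gibbs measure after every activity that is at least $a_k$ is replaced by $1$. By (i), $(F^\circ-\E F^\circ)/c_k\to0$ in probability. On the above event,
\[
e^{F-F^\circ}=\sum_{B'\subseteq B}(a_k-1)^{|B'|}\mu^\circ(B'\subseteq\fm).
\]
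By (ii), this lies between $(e^{c_k}/(2C(a_{k-1})))^{|B|}$ and $(1+C(a_{k-1})e^{c_k})^{|B|}$. Thus $(F-F^\circ)/c_k=|B|(1+o(1))$, and we may take $b_k=\E F^\circ$. It follows that $\var F\to\infty$. A Gaussian limit is excluded by the convergence of types theorem.\qed

\subsection{Proof of Corollary~\ref{cor:ex}}

On a $d$-regular graph, $q_v\asymp d^{-1/2}$. This is Theorem~\ref{thm:KK} for large $d$, and follows from~\eqref{eq:rec} for bounded $d$. Lemma~\ref{lem:harnack} then gives $q_e\asymp1/d$. For each choice of $\cS$ we get $s^2\asymp|V|/d$ and $\delta/s\lesssim|V|^{-1/2}$, which proves (a).

If $V\subseteq\cS$, then Lemma~\ref{lem:harnack} and the Cauchy--Schwarz inequality give
\[
|V|=\sum_vq_v+2\sum_eq_e\lesssim\sum_vq_v+\sum_{uv\in E}q_uq_v\le\sqrt{|V|}\,s+\sqrt{|E|}\,s^2 .
\]
Hence $s^2\gtrsim|V|/\sqrt{1+|E|}$, which proves (b).\qed

\subsection{Bounded Degrees}\label{ssec:bdd}

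If the degrees are at most $D$, then Theorem~\ref{thm:var} and the sufficiency in Theorem~\ref{thm:clt} hold without~\eqref{eq:M}, with constants depending also on $D$.

Indeed, \eqref{eq:rec} gives $q_i\gtrsim1$ and $\E\hp_i\gtrsim1$, so $s^2\asymp|\cS|$. Since $|\ell_i|\le|\xi_i|$, Lemma~\ref{lem:ES} gives $\var F\lesssim|\cS|$. The Hoeffding term $F_{\{i\}}$ has derivative at least $(1\wedge e^{\xi_i})\E\hp_i$, so $\var F\ge\sum_i\E F_{\{i\}}^2\gtrsim|\cS|$.

For the truncation, take $\log y'_i=(-L)\vee\xi_i\wedge L$. The bounds (i)--(iii) that follow~\eqref{eq:Delta} use no moments, and they give $|\Delta_j|\le C_K\ind_{y_j\ne y'_j}$. Hence
\[
\E\|p(y)-p(y')\|^2\le\sum_{j\in\cS}\bigl(C_K\pr(|\xi_j|>L)+\pr(\chi_j=0)\bigr).
\]
This is $o(|\cS|)$ as $L\to\infty$ and then $K\to\infty$. The proof of Lemma~\ref{lem:trunc} now applies with $|\ell_i|\le|\xi_i|$ in place of~\eqref{eq:l}, and the central limit theorem follows as before.

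\section{Further Questions}\label{sec:q}

\subsection{Unbounded Weights}

We proved the rate $\delta/s$ only for bounded weights, because Lemma~\ref{lem:SI} needs a bound on all activities at once. We expect the same rate for Gaussian weights. The necessity in Theorem~\ref{thm:clt} requires some hypothesis, as a single vertex with a Gaussian weight shows. We do not know whether it holds under~\eqref{eq:M} when $\nu$ is constant.

\subsection{Other Observables}

Dey and Krishnan~\cite{DK} also prove central limit theorems on cylinder graphs for the Gibbs average of the number of monomers and for the ground state energy. We have not extended these to arbitrary graphs. The first requires bounds on third derivatives of $F$. For the second, our constants deteriorate when the weights are scaled up, so a different argument is needed.

\end{document}
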